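\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Cotangent bundles of horospherical spaces]{An elementary approach to the affine closure of cotangent bundles of horospherical spaces}
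\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Liu proved that for a quasi-affine horospherical space $G/H$, the algebra of regular functions on $T^*(G/H)$ is finitely generated and its spectrum is a symplectic variety. This generalizes the Ginzburg--Kazhdan conjecture. Their proof relies on the minimal model program, on the theory of singularities of Cox rings, and on Namikawa's extension theorem.

We give a short proof which needs none of these tools. Changing the parabolic subgroup attached to $H$, with its Levi subgroup fixed, alters $T^*(G/H)$ only in codimension at least two. Finite generation then follows from the properness of a moment map, and a residue computation shows that the Liouville form is regular on every resolution of the affine closure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\bK$ is algebraically closed and has characteristic zero. The \emph{affine closure} of a normal variety $Y$ is the scheme $\overline{Y}\coloneqq\Spec\bK[Y]$. For a smooth variety $X$, we write $S(X)\coloneqq\bK[T^*X]$.

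\subsection{Quasi-affine horospherical spaces}

Following Beauville \cite{Bea00}, a normal variety is called \emph{symplectic} if its smooth locus has a symplectic form whose pull-back to any resolution is regular everywhere. Let $G$ be a connected reductive group with a maximal unipotent subgroup $U$. V.~Ginzburg and S.~Riche showed in \cite{GR15} that $S(G/U)$ is finitely generated, and V.~Ginzburg and D.~Kazhdan predicted in \cite[Conjecture 1.3.6]{GK22} that its spectrum is symplectic. This was proved by B.~Jia \cite{Jia25} for $\SL_n$ and by T.~Gannon \cite{Gan24} in general. Both show that the singular locus has codimension at least four and then apply Flenner's extension theorem \cite{Fle88}.

A closed subgroup $H\subset G$ is \emph{horospherical} if $P\coloneqq N_G(H)$ is parabolic and $P/H$ is a torus. The purpose of this paper is to give an elementary proof of the following theorem of B.~Fu and J.~Liu.

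\begin{thm}[{\cite[Theorem 1.1]{FL25}}]\label{t.main}
Let $H$ be a horospherical subgroup of a connected reductive group $G$, and assume that $G/H$ is quasi-affine. Then $S(G/H)$ is a finitely generated $\bK$-algebra, and its spectrum $\overline{T^*(G/H)}$ is a symplectic variety.
\end{thm}

To our knowledge, the proof in \cite{FL25} is the only earlier one in this generality. It presents $S(G/H)$ as a ring of invariants in the Cox ring of a weak Fano manifold. That Cox ring is finitely generated by \cite{BCHM10}, and it has klt, hence rational, singularities by \cite{GOST15}. The theorems of Boutot \cite{Bou87} and Namikawa \cite{Nam01} then give the conclusion.

\subsection{Chambers and Liouville forms}

Like \cite{FL25}, we start from the quotient of $T^*(G/H)$ by the torus $A\coloneqq P/H$. From there on we use only classical facts, chiefly Zariski's main theorem and the generic finiteness of Springer maps. No vanishing theorem or extension theorem for forms on singular varieties is involved, and the singular locus is never examined.

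The coroots cut the space of rational characters of $A$ into finitely many chambers. Each chamber $C$ gives a horospherical subgroup $H_C$, and one of these subgroups is $H$. The proof has three steps.
\begin{enumerate}
\item The varieties $T^*(G/H_C)$ are isomorphic in codimension one, so they have the same regular functions (Proposition \ref{p.change}).
\item On $T^*(G/H_C)$ one sees directly that the functions with weights in $C$ span a finitely generated algebra (Proposition \ref{p.fg}).
\item Along a divisor on a resolution, the Liouville form has at most a logarithmic pole. Each chamber imposes a positivity condition on the residue, and together these conditions force it to vanish (Proposition \ref{p.liouville}).
\end{enumerate}

A few more lines give the following complement, which is not needed for Theorem \ref{t.main}. It was known for $G/U$ by \cite{Gan24}, and for $\SL_n/[P,P]$ by the appendix of N.~Grantcharov and T.~Gannon to \cite{Gra26}.

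\begin{prop}\label{p.terminal}
In the situation of Theorem \ref{t.main}, the variety $\overline{T^*(G/H)}$ has terminal singularities.
\end{prop}

Several of these ideas have precedents. For $H=U$, step (1) is a form of the quasi-classical Gelfand--Graev action \cite[\S\,5.5]{GR15}, and finite generation is obtained in \cite[\S\,3.6]{GR15} by working one Weyl chamber at a time. For $\SL_n/[P,P]$, such isomorphisms were built from quiver varieties by N.~Grantcharov and A.~Slipper \cite{GS26}, and they are used in \cite[Theorem 3.2]{Gra26} to find generators. The correspondence between chambers and parabolic subgroups with a given Levi subgroup, and the deformation in Lemma \ref{l.open}, are familiar from the birational geometry of Springer maps (see \cite[\S\,2]{Fu03} and \cite[\S\,3]{Nam15}). Step (2) is Zariski's argument for globally generated line bundles, applied chamber by chamber as in \cite{HK00}.

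As for step (3), logarithmic poles of the Liouville form of $T^*G$ are used by N.~Kononenko \cite[Lemma 3.11]{Kon26} to bound fibres of moment maps. P.~Graf and S.~Kov\'acs \cite[Theorem 3.1]{GK14} have a general theorem removing exceptional logarithmic poles of $1$-forms. In our case the chambers give a direct argument.

\section{Preliminaries}

Varieties are irreducible, and Lie algebras are denoted by the corresponding Gothic letters. An open subset is \emph{big} if its complement has codimension at least two. A birational map is \emph{small} if it restricts to an isomorphism between big open subsets. On a smooth variety, functions and differential forms which are regular on a big open subset are regular everywhere.

\subsection{Proper morphisms and Springer maps}

We use the coherence of proper direct images and Zariski's main theorem in the following form.

\begin{thm}[{\cite[\S\S\,3.2, 4.3 and 4.4]{EGA}}]\label{t.proper}
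Let $\pi\colon E\to N$ be a proper morphism of varieties.
\begin{enumerate}
\item If $N$ is affine, then $\bK[E]$ is a finite $\bK[N]$-module.
\item If $N$ is normal, $\pi$ is birational, and $e\in E$ is isolated in its fibre, then $\pi$ is an isomorphism over a neighbourhood of $\pi(e)$.
\end{enumerate}
\end{thm}

The next result is due to Richardson.

\begin{thm}[{\cite{Ric74}, see also \cite[Theorem 7.1.1]{CM93}}]\label{t.richardson}
For any parabolic subgroup $Q\subset G$, the Springer map $G\times_Q\fq^\perp\to\fg^*$, $[g,\xi]\mapsto g\xi$, is generically finite onto its image.
\end{thm}

\subsection{Chambers}

From now on, $H$ is as in Theorem \ref{t.main}. Choose a Levi decomposition $P=LU_P$ and a maximal torus $T\subset L$, and put $M\coloneqq H\cap L$. Since $A=P/H$ is a torus, we have $H=MU_P$ and $A=L/M$. Let $\Lambda$ be the character lattice of $A$, viewed inside that of $T$. Let $\Psi$ be the set of roots of $G$ which are not roots of $L$. The coroots of $L$ vanish on $\Lambda$, and quasi-affineness guarantees that the other coroots do not.

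\begin{lem}\label{l.regular}
There is $\chi_0\in\Lambda$ with $\langle\chi_0,\alpha^\vee\rangle>0$ for every root $\alpha$ of $U_P$.
\end{lem}

\begin{proof}
As $G/H$ is quasi-affine, $H$ is the stabilizer of a vector $v$ in a finite-dimensional $G$-module $V$ \cite[Theorem 2.1]{Gro97}. The group $P$ acts on $V^H$ through $A$, so $v$ is a sum of $P$-eigenvectors $v_i$ with weights $\chi_i\in\Lambda$. Let $\alpha$ be a root of $U_P$. The root subgroup $U_\alpha$ fixes $v_i$. Hence $\langle\chi_i,\alpha^\vee\rangle\geq0$, and in case of equality $U_{-\alpha}$ fixes $v_i$ too. Since $U_{-\alpha}\not\subset H$, the inequality is strict for some $i$. Take $\chi_0=\sum\chi_i$.
\end{proof}

Thus the equations $\alpha^\vee=0$, for $\alpha\in\Psi$, define hyperplanes in $\Lambda_\bQ$. They divide $\Lambda_\bQ$ into finitely many closed polyhedral cones of full dimension, which we call \emph{chambers}. For a chamber $C$, the roots whose coroots are non-negative at an interior point of $C$ define a parabolic subgroup $P_C=LU_C$ with Levi subgroup $L$ and unipotent radical $U_C$. Put $H_C\coloneqq MU_C$, so that $P_C/H_C=A$. For the chamber $C_0$ containing $\chi_0$ we recover $P$ and $H$. We omit the subscript $C$ when $C=C_0$.

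\subsection{Cotangent bundles}

For each chamber $C$, consider the projection
\[
Y_C\coloneqq T^*(G/H_C)=G\times_{H_C}\fh_C^\perp\longrightarrow G\times_{P_C}\fh_C^\perp\eqqcolon E_C.
\]
It is a principal $A$-bundle for the action $[g,\xi]\cdot t=[gp,p^{-1}\xi]$, where $p\in P_C$ lifts $t\in A$. It is Zariski locally trivial because $A$ is a torus. The moment maps
\[
m[g,\xi]\coloneqq g\xi\in\fg^*,\qquad \mu[g,\xi]\coloneqq\xi|_{\fp_C}\in(\fp_C/\fh_C)^*=\fa^*=\Lambda\otimes\bK
\]
are defined on both $Y_C$ and $E_C$. The map $m\colon E_C\to\fg^*$ is proper, since $E_C$ is a subbundle of $G/P_C\times\fg^*$.

The Liouville form $\theta_C$ of $Y_C$ pulls back to $\langle\xi,g^{-1}dg\rangle$ on $G\times\fh_C^\perp$. Substituting $(gp,p^{-1}\xi)$ for $(g,\xi)$, we see that the action map $a\colon Y_C\times A\to Y_C$ satisfies
\begin{equation}\label{e.action}
a^*\theta_C=\theta_C+\langle\mu,t^{-1}dt\rangle.
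\end{equation}

We embed $\fa^*=(\fl/\fm)^*$ in $\fg^*$ by extending linear forms by zero on the root spaces $\fg_\alpha$, $\alpha\in\Psi$. Then $L$ fixes $\fa^*$ pointwise and $\fh_C^\perp=\fa^*\oplus\fp_C^\perp$. Let $\ell_1,\dots,\ell_s$ be linear equations of the distinct hyperplanes $\{\alpha^\vee=0\}\subset\fa^*$, $\alpha\in\Psi$. Let $\fa^*_\circ$ be the complement of these hyperplanes, and let $Y_C^\circ$ and $E_C^\circ$ be its preimages under $\mu$. These open subsets do not depend on the chamber:

\begin{lem}\label{l.open}
The map $(g,x)\mapsto[g,x]$ induces isomorphisms
\[
G/M\times\fa^*_\circ\cong Y_C^\circ\qquad\text{and}\qquad G/L\times\fa^*_\circ\cong E_C^\circ.
\]
In these coordinates, the $A$-action, the maps $m$ and $\mu$, and the form $\theta_C$ are independent of $C$.
\end{lem}

\begin{proof}
Let $x\in\fa^*_\circ$. Its stabilizer in $\fg$ is $\fl$, so its stabilizer in the unipotent group $U_C$ is trivial. The orbit $U_Cx$ lies in $x+\fp_C^\perp$ and has the same dimension. It is closed, being an orbit of a unipotent group on an affine variety, so $U_Cx=x+\fp_C^\perp$. Hence $H_C$ and $P_C$ act transitively on $x+\fp_C^\perp$, with stabilizers $M$ and $L$ at $x$. Both maps are therefore bijective morphisms of smooth varieties, hence isomorphisms. The $A$-action becomes right multiplication on $G/M$, while $m$, $\mu$ and $\theta_C$ become $gx$, $x$ and $\langle x,g^{-1}dg\rangle$.
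\end{proof}

Finally, let $D$ be a prime divisor on a smooth variety $Z$, with local equation $z$. Since $A$ is a product of copies of $\bG_m$, any rational map $t\colon Z\dashrightarrow A$ can be written as $t=\lambda(z)t_0$, where $\lambda$ is a cocharacter of $A$ and $t_0\colon Z\dashrightarrow A$ is regular at the generic point of $D$. We put $\ord_D(t)\coloneqq\lambda$. Thus $\ord_D\chi(t)=\langle\chi,\lambda\rangle$ for all $\chi\in\Lambda$.

\section{Change of chamber}

In this section we compare $Y=T^*(G/H)$ with the other varieties $Y_C$. The identification of Lemma \ref{l.open} need not be small, but it becomes so after a twist by the torus action.

\begin{prop}\label{p.change}
For every chamber $C$, the following hold.
\begin{enumerate}
\item The identification $E^\circ=E_C^\circ$ extends to an identification of a big open subset $E'\subset E$ with a big open subset of $E_C$.
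\item There is an isomorphism $\Phi_C\colon Y|_{E'}\to Y_C|_{E'}$ of principal $A$-bundles such that $\Phi_C^*\theta_C=\theta+\mu^*\beta_C$ for some regular $1$-form $\beta_C$ on $\fa^*$.
\end{enumerate}
\end{prop}

\begin{proof}
The zero scheme $D_i$ of $\ell_i(\mu)$ is a vector subbundle of corank one in $E_C\to G/P_C$. So $D_1,\dots,D_s$ are distinct prime divisors. Their union is $E_C\setminus E_C^\circ$, and each of them contains $\mu^{-1}(0)=G\times_{P_C}\fp_C^\perp$.

For (1), note that $E_C$ is normal and proper over $\fg^*$. By Theorem \ref{t.proper}(1), the ring $\bK[E_C]$ is finitely generated and is the integral closure of $m^*\bK[\fg^*]$ in the function field of $E_C^\circ$. By Lemma \ref{l.open}, the normal variety $N\coloneqq\Spec\bK[E_C]$ is therefore independent of $C$. The natural map $\pi_C\colon E_C\to N$ is proper. It is an isomorphism over the locus $\prod\ell_i(\mu)\neq0$, because $E_C^\circ\cong G/L\times\fa^*_\circ$ is affine.

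By Theorem \ref{t.richardson}, some point $e\in\mu^{-1}(0)$ is isolated in its fibre under $(m,\mu)$. Since $(m,\mu)$ factors through $\pi_C$, Theorem \ref{t.proper}(2) shows that $\pi_C$ is an isomorphism over a neighbourhood of $\pi_C(e)$. As $e$ lies on every $D_i$, the exceptional locus of $\pi_C$ has codimension at least two, and so does its image. Thus both maps $E\to N\leftarrow E_C$ are small, which proves (1).

For (2), let $\Phi^\circ\colon Y^\circ\to Y_C^\circ$ be the isomorphism of principal bundles given by Lemma \ref{l.open}. In local trivializations over $E'$, it is multiplication by a rational map to $A$. The order $\nu_i$ of this map along $D_i$ does not depend on the trivializations. Define $c\colon\fa^*_\circ\to A$ and $\Phi_C\colon Y^\circ\to Y_C^\circ$ by
\[
c(x)\coloneqq\prod_{i=1}^s\nu_i(\ell_i(x))^{-1},\qquad \Phi_C(y)\coloneqq\Phi^\circ(y)\cdot c(\mu(y)).
\]
Since $\ell_i(\mu)$ has divisor $D_i$, the rational maps to $A$ which describe $\Phi_C$ have order zero along every prime divisor. They are thus regular, and $\Phi_C$ extends to an isomorphism over $E'$.

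By Lemma \ref{l.open} and \eqref{e.action}, we have $\Phi_C^*\theta_C-\theta=\mu^*\beta_C$ on $Y^\circ$, where $\beta_C\coloneqq\langle x,c^{-1}dc\rangle$. The left-hand side is regular on the big open subset $Y|_{E'}$, hence on $Y$. Pulling it back by the section $x\mapsto[1,x]$ of $\mu$ shows that $\beta_C$ is regular on all of $\fa^*$.
\end{proof}

\begin{example}
Let $G=\SL_2$ and $H=U$. Then $Y=\{(q,p)\in\bA^2\times\bA^2\mid q\neq0\}$, with $\theta=p\cdot dq$ and $\mu=p\cdot q$. There is one other chamber $C$, and $\Phi_C$ is the Fourier transform $(q,p)\mapsto(p,-q)$, defined where $p\neq0$. Here $\Phi_C^*\theta_C=-q\cdot dp=\theta-d\mu$.
\end{example}

\section{The affine closure}

In this section we prove Theorem \ref{t.main}. We identify the function fields of all the $Y_C$ by means of the maps $\Phi_C$. These maps are small, are $A$-equivariant, and commute with $m$ and $\mu$. Hence for every chamber $C$ we have
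\[
R\coloneqq S(G/H)=\bK[Y_C]=\bigoplus_{\chi\in\Lambda}R_\chi,
\]
where $R_\chi\coloneqq\{f\mid f(y\cdot t)=\chi(t)f(y)\}$ is independent of $C$.

A character $\chi\in\Lambda\cap C$ is a dominant character of $P_C$, so there is a simple $G$-module $V_\chi$ with a $P_C$-eigenvector $v_\chi$ of weight $\chi$. This gives a nowhere vanishing map
\begin{equation}\label{e.free}
f_\chi\colon Y_C\longrightarrow V_\chi\setminus\{0\},\qquad [g,\xi]\longmapsto gv_\chi,
\end{equation}
whose coordinates belong to $R_\chi$.

\subsection{Finite generation}

\begin{prop}\label{p.fg}
The $\bK$-algebra $R$ is finitely generated.
\end{prop}

\begin{proof}
The finitely many chambers cover $\Lambda$, so it is enough to treat each subalgebra $R_C\coloneqq\bigoplus_{\chi\in\Lambda\cap C}R_\chi$. By Gordan's lemma, the monoid $\Lambda\cap C$ has finitely many generators $\chi_1,\dots,\chi_r$. Let $A$ act on $\bA^r$ by $u_i\mapsto\chi_i(t)^{-1}u_i$, and consider the vector bundle $F\coloneqq(Y_C\times\bA^r)/A$ over $E_C$. The maps $u_if_{\chi_i}$ embed $F$ as a subbundle of $E_C\times\bigoplus V_{\chi_i}$. Hence $F$ is proper over the affine space $\fg^*\times\bigoplus V_{\chi_i}$, and by Theorem \ref{t.proper}(1) the algebra
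\[
\bK[F]=\bigoplus_{n_1,\dots,n_r\geq0}R_{n_1\chi_1+\dots+n_r\chi_r}\,u_1^{n_1}\cdots u_r^{n_r}
\]
is finitely generated. Setting all $u_i=1$ maps it onto $R_C$.
\end{proof}

\subsection{The Liouville form}

We now know that $\overline Y=\Spec R$ is a normal affine variety. The variety $Y$ is affine over $G/H$, hence quasi-affine, so it is an open subset of $\overline Y$.

\begin{prop}\label{p.liouville}
For any resolution $Z\to\overline Y$, the rational $1$-form $\theta$ is regular on $Z$.
\end{prop}

\begin{proof}
Let $D\subset Z$ be a prime divisor. Let $\sO$ and $\Omega$ be the stalks of $\sO_Z$ and $\Omega^1_Z$ at its generic point, and let $z\in\sO$ be a uniformizer. We must show that $\theta\in\Omega$. Note that $R\subset\sO$. In particular, $m$ and $\mu$ are regular along $D$.

Fix a chamber $C$. By the valuative criterion for the proper map $m$, the rational map $Z\dashrightarrow Y_C\to E_C$ is defined at the generic point of $D$. Let $e_C\in E_C$ be the image of this point. Choose a section $\sigma$ of $Y_C\to E_C$ on a neighbourhood $B$ of $e_C$. It gives a trivialization $Y_C|_B\cong B\times A$. We view the second projection $t$ as a rational map on $Z$, and put $\lambda_C\coloneqq\ord_D(t)$. By Proposition \ref{p.change} and \eqref{e.action},
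\[
\theta=\theta_C-\mu^*\beta_C=\sigma^*\theta_C-\mu^*\beta_C+\langle\mu,t^{-1}dt\rangle.
\]
The first two terms on the right are pulled back from regular forms on $B$ and $\fa^*$, so they lie in $\Omega$. Therefore
\begin{equation}\label{e.pole}
\theta\equiv\langle\mu,\lambda_C\rangle\,\frac{dz}{z}\pmod{\Omega}.
\end{equation}

Next, we claim that
\begin{equation}\label{e.positive}
\langle\chi,\lambda_C\rangle\geq0\qquad\text{for all }\chi\in C.
\end{equation}
We may assume that $\chi\in\Lambda$. By \eqref{e.free}, there is $f\in R_\chi$ such that $\sigma^*f$ does not vanish at $e_C$, and so gives a unit of $\sO$. Since $f=\sigma^*f\cdot\chi(t)$ and $f\in\sO$, we get $\langle\chi,\lambda_C\rangle=\ord_Df\geq0$.

Now let $C$ vary. Write $\bar\mu\in\Lambda\otimes\bK(D)$ for the restriction of $\mu$ to $D$. As $dz$ is part of a basis of $\Omega$, a form $h\,dz/z$ with $h\in\sO$ lies in $\Omega$ exactly when $h$ vanishes on $D$. So \eqref{e.pole} shows that the residue
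\[
\rho\coloneqq\langle\bar\mu,\lambda_C\rangle\in\bK(D)
\]
is independent of $C$, and it remains to prove that $\rho=0$. If $\rho\neq0$, choose a $\bQ$-linear map $\tau\colon\bK(D)\to\bQ$ with $\tau(\rho)=-1$. The element $\chi\coloneqq(\mathrm{id}\otimes\tau)(\bar\mu)\in\Lambda_\bQ$ then satisfies $\langle\chi,\lambda_C\rangle=-1$ for every $C$. For a chamber containing $\chi$, this contradicts \eqref{e.positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Finite generation is Proposition \ref{p.fg}. The open subset $Y$ of the normal affine variety $\overline Y$ is big, since a prime divisor $D$ in its complement would give
\[
R\subsetneq H^0(\overline Y,\sO_{\overline Y}(D))\subset\bK[Y]=R.
\]
Hence the symplectic form $\omega\coloneqq d\theta$ extends to a closed $2$-form on the smooth locus of $\overline Y$. Its top exterior power has no zeros in codimension one, so it has none at all, and the extension is symplectic. On any resolution, $\omega=d\theta$ is regular by Proposition \ref{p.liouville}.
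\end{proof}

\subsection{Terminal singularities}

\begin{proof}[Proof of Proposition \ref{p.terminal}]
Let $n=\dim G/H$. The form $\omega^n$ trivializes the canonical sheaf of $\overline Y$, so we must show that it vanishes along every exceptional prime divisor $D$ of a resolution. We keep the notation of the proof of Proposition \ref{p.liouville}, with $e$, $t$ and $\lambda$ referring to $C_0$.

If $\lambda=0$, then the generic point of $D$ maps into the smooth open subset $Y$, and the assertion is clear. Assume that $\lambda\neq0$. If $e$ had codimension at most one in $E$, then Proposition \ref{p.change} would give $\lambda_C=\lambda$ for all $C$. By \eqref{e.positive}, $\lambda$ would be non-negative on all of $\Lambda_\bQ$, which is impossible. So we can choose \'etale coordinates $y_1,\dots,y_k$ on $E$ near $e$ such that $y_1$ and $y_2$ vanish at $e$. Let $t_1,\dots,t_d$ be the components of $t$ in $A\cong\bG_m^d$. Since $\omega^n$ is $A$-invariant, there is $h\in\sO_{E,e}$ with
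\[
\omega^n=h\,y_1y_2\cdot\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}\wedge dy_3\wedge\dots\wedge dy_k\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d}.
\]
Each $1$-form here lies in $\Omega+\sO\,dz/z$, so their wedge product has at most a simple pole along $D$. As $\ord_D(hy_1y_2)\geq2$, the form $\omega^n$ vanishes along $D$.
\end{proof}

\end{document}
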